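\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\cost}{cost}

\title{The Freire--Mañé conjecture for magnetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a magnetic flow without conjugate points on a closed oriented surface has positive topological entropy, unless it is the geodesic flow of a flat torus or a horocycle flow. In particular, the Green bundles collapse everywhere only if the magnetic curvature vanishes. This confirms a conjecture of Echevarría Cuesta and Marshall Reber, with no assumption on the curvature, the sign of the field or Mañé's critical value. We deduce that horocycle flows are the only minimal magnetic flows on surfaces of higher genus.
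\end{abstract}

\maketitle

\section{Introduction}

A magnetic flow describes a charged particle moving on a surface under a force that is normal to its path and whose strength depends only on its position. These are the thermostats that preserve the Liouville measure. They include the geodesic flows, but also the horocycle flows, whose dynamics are entirely different.

Let $(M,g)$ be a closed, connected, oriented Riemannian surface and let $\lambda\in\mathcal C^\infty(M,\R)$. An \emph{orbit} of the \emph{magnetic system} $(M,g,\lambda)$ is a unit-speed solution of
\[
\nabla_{\dot\gamma}\dot\gamma=\lambda(\gamma)J\dot\gamma,
\]
where $J$ is the rotation by $\pi/2$. The orbits define a flow $\varphi_t$ on the unit tangent bundle $\pi:SM\to M$, generated by $F\coloneqq X+\lambda V$. Here $X$ and $V$ are the geodesic and vertical vector fields. With $H\coloneqq[V,X]$, the \emph{magnetic curvature} is
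\[
\K\coloneqq \pi^*K_g-H\lambda+\lambda^2 .
\]
The system has \emph{no conjugate points} if, along every orbit, the non-zero solutions of
\begin{equation}\label{eq:jacobi}
\ddot y+\K y=0
\end{equation}
vanish at most once. The curvature $\K$ is identically zero exactly when $\lambda$ is constant and $K_g=-\lambda^2$. The flow is then the geodesic flow of a flat torus if $\lambda=0$, and a \emph{horocycle flow} if $\lambda\neq0$.

\subsection{Entropy and Green bundles}

Freire and Mañé \cite{FM82} conjectured that a closed Riemannian manifold without conjugate points is flat if its geodesic flow has zero topological entropy. For surfaces this follows from Hopf's theorem \cite{Hop48}, because in higher genus the exponential growth of the fundamental group forces positive entropy. The horocycle flow shows that this reasoning fails in the presence of a magnetic field.

Echevarría Cuesta and Marshall Reber \cite[\S1.3]{EM25} conjectured that the statement nevertheless holds for magnetic surfaces, with $\K$ in place of the Gaussian curvature. They asked whether $\K$ must vanish when the two Green bundles coincide everywhere. They proved this when $\K\le0$, and observed that above Mañé's critical value it follows from \cite{BP02}. They also showed that it fails for general thermostats. Our main result settles the question.

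\begin{theorem}\label{thm:main}
Let $(M,g,\lambda)$ be a magnetic system without conjugate points. If $\K$ is not identically zero, then there is $c>0$ such that, for all large $T$, at least $e^{cT}$ free homotopy classes contain a closed orbit of length at most $T$. In particular, the flow has positive topological entropy.
\end{theorem}

\begin{corollary}\label{cor:FM}
For a magnetic system without conjugate points, the following are equivalent.
\begin{enumerate}
\item[(a)] The Green bundles coincide everywhere.
\item[(b)] The topological entropy is zero.
\item[(c)] The magnetic curvature vanishes identically.
\end{enumerate}
If $M$ has genus at least two, they are also equivalent to the absence of closed orbits.
\end{corollary}

Other recent work on these systems concerns the metric entropy \cite{GG26} and the size of the mean Lorentz force \cite{GR26}.

\subsection{Rigidity of the horocycle flow}

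The closest earlier results are due to Paternain \cite{Pat06}. He characterized horocycle flows by the vanishing of the asymptotic Maslov index and of the action of the Liouville measure. He deduced that a magnetic flow is a horocycle flow if it is $\mathcal C^1$-conjugate to one, or if it is both uniquely ergodic and Mañé critical. Theorem \ref{thm:main} removes the differentiability from the first statement and the criticality from the second. Conjugate points are allowed here.

\begin{theorem}\label{thm:minimal}
Let $(M,g,\lambda)$ be a magnetic system on a surface of genus at least two. If its flow is minimal, then $\lambda$ is constant and $K_g=-\lambda^2$. The same holds if the flow is uniquely ergodic, or topologically orbit equivalent to a horocycle flow.
\end{theorem}

The difficulty in Theorem \ref{thm:main} is that, at the critical value, the action of a curve does not control its length. A sequence of curves that minimizes the action in a homotopy class may grow long fingers and fail to converge. As in the work of Morse \cite{Mor24} (see also \cite{Ban88}), we use orbits as barriers. A broken orbit that always turns left blocks the fingers on its right. We show that it can be straightened to a closed orbit of comparable length wherever clockwise loops are uniformly expensive.

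To find such a region we minimize Taimanov's functional \cite{Tai92,CMP04}. If the minimizer has no boundary, we build exponentially many broken orbits from orbits that escape linearly in the universal cover. These exist unless $\K=0$, by the inequality used in \cite{Pat06}. If the minimizer has boundary, we build the broken orbits from the boundary curves and from nearly optimal connections between them.

\subsection{Remaining questions}

Our arguments are two-dimensional and say nothing about the original conjecture of Freire and Mañé in higher dimensions. Even on surfaces, they do not identify the critical systems.

\medskip\noindent\emph{Question.} Is the horocycle flow the only magnetic flow without conjugate points at a positive Mañé critical value?

\subsection{Organization of the paper}

In \S\ref{sec:green} we integrate the Green bundles and show that orbits minimize the action. In \S\ref{sec:chains} we choose a minimizer of Taimanov's functional and straighten broken orbits. The two cases described above are treated in \S\ref{sec:fast} and \S\ref{sec:bridges}. The main results are deduced in \S\ref{sec:proofs}.

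\section{Green bundles and minimizing orbits}\label{sec:green}

Until \S\ref{sec:proofs}, the system has no conjugate points and $M$ has genus at least two. We write $M=\tM/\Gamma$, where $\tM$ is the universal cover, and we denote by $dA$ the area form and by $\mu$ the Liouville measure. We also fix an auxiliary hyperbolic metric on $M$, with distance $d$ on $\tM$. The words \emph{geodesic} and \emph{axis} refer to this metric. Lengths, areas and perimeters are those of $g$.

\subsection{Invariant sections}

Let $(\alpha,\beta,\psi)$ be the coframe dual to $(X,H,V)$, and put $\psi_\lambda\coloneqq\psi-\lambda\alpha$. Then $d\psi=-K_g\,dA$, and the form
\[
\omega\coloneqq d\alpha-\lambda\,dA=\psi_\lambda\wedge\beta
\]
has kernel $\R F$. Along an orbit of $d\varphi_t$, the components $y=\beta(\xi)$ and $z=\psi_\lambda(\xi)$ satisfy $\dot y=z$ and $\dot z=-\K y$.

We recall some classical facts \cite{Hop48,Gre54} (see also \cite[\S2]{EM25}). Consider the slope $\dot y(0)/y(0)$ of a solution of \eqref{eq:jacobi} that vanishes at time $T$. It increases to a limit $u^s$ as $T\to\infty$, and decreases to a limit $u^u\ge u^s$ as $T\to-\infty$. These functions on $SM$ are bounded, $u^s$ is lower semicontinuous and $u^u$ is upper semicontinuous. The planes $z=u^sy$ and $z=u^uy$ are the \emph{Green bundles}. They are invariant, and so is the cone
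\[
\mathcal C\coloneqq\{\xi : y>0,\ u^sy\le z\le u^uy\}.
\]
Moreover, the solution $y_v$ along the orbit of $v$ with $y_v(0)=0$ and $\dot y_v(0)=1$ satisfies
\begin{equation}\label{eq:green}
\int_1^\infty y_v(t)^{-2}\,dt<\infty .
\end{equation}

We integrate this cone by a Peano argument, similar in spirit to the construction of branching foliations in \cite{BI08}.

\begin{proposition}\label{prop:leaf}
There is a constant $\Lambda$ such that every $v\in S\tM$ is a value of a $\Lambda$-Lipschitz unit vector field $Y$ on $\tM$ whose integral curves are orbits. Any such field satisfies $Y^*\omega=0$, that is, $dY^\flat=\lambda\,dA$.
\end{proposition}

\begin{proof}
Call a Lipschitz arc $s\mapsto v(s)$ in $S\tM$ \emph{admissible} if $v'(s)\in\mathcal C$ almost everywhere and $\beta(v'(s))$ is locally bounded away from zero. For such an arc, the map $(s,t)\mapsto\pi\varphi_t(v(s))$ is locally bi-Lipschitz. Indeed, the component of its $s$-derivative normal to the orbits is positive and locally bounded away from zero.

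Over a fixed smooth curve in $\tM$, and for vectors transverse to it, admissibility is a differential inclusion for the angle of $v(s)$. Its right-hand side is bounded, convex and upper semicontinuous, so it has solutions through every initial value \cite[Chapter 2]{AC84}. Let $c_v$ be the $g$-geodesic with initial velocity $Jv$. There is $\delta>0$, independent of $v$, such that every admissible arc through $v$ over a part of $c_v|_{(-\delta,\delta)}$ makes an angle between $\pi/4$ and $3\pi/4$ with $c_v$, and extends over all of this segment.

A \emph{sheet} is a connected and simply connected surface $\Sigma$, with a flow and an equivariant map $Y:\Sigma\to S\tM$, that is covered by open strips $I\times\R$ on which $Y(s,t)=\varphi_t(v(s))$ for an admissible arc. The map $\pi Y$ is a local homeomorphism. Since $\mathcal C$ is invariant and has bounded slopes, $Y$ is locally $\Lambda$-Lipschitz for the pulled-back metric, and its restriction to a smooth positive transversal is admissible. By Zorn's lemma, there is a maximal sheet containing a strip through the given vector.

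Let $p\in\Sigma$. We claim that $c_{Y(p)}|_{(-\delta,\delta)}$ lifts to $\Sigma$ through $p$. Suppose that the lift only exists up to a parameter $s_0<\delta$. Then $Y$ defines an admissible arc up to $s_0$, which we extend slightly beyond $s_0$. By the Poincaré--Bendixson theorem, each flow line in the plane $\Sigma$ meets the lifted transversal at most once. We may therefore glue the strip $(s_0-\eta,s_0+\eta)\times\R$ to $\Sigma$ along $(s_0-\eta,s_0)\times\R$. The result is Hausdorff: if points $(s_n,t_n)\to(s_0,t)$ converged in $\Sigma$, then so would the points $(s_n,0)$, and the lift would extend. It is also simply connected, which contradicts maximality. The other end is treated in the same way.

Flowing this transversal, we see that $p$ has a neighborhood mapped homeomorphically onto a ball of fixed radius about $\pi Y(p)$. Hence $\pi Y$ is a covering of $\tM$, and so a homeomorphism. Finally, $F$ is tangent to the graph of $Y$ and spans the kernel of $\omega$, so $Y^*\omega=0$.
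\end{proof}

Fix a primitive $\theta$ of $\lambda\,dA$ on $\tM$. The \emph{action} of a rectifiable curve is
\[
\A(c)\coloneqq\len(c)-\int_c\theta .
\]

\begin{corollary}\label{cor:min}
Every non-constant closed curve in $\tM$ has positive action, and every orbit segment is the unique minimizer of $\A$ between its endpoints. In particular, orbits in $\tM$ are simple, and two distinct orbits never pass through two points in the same order.
\end{corollary}

\begin{proof}
Let $Y$ be given by Proposition \ref{prop:leaf}. Since $Y^\flat-\theta$ is exact, $\A(c)$ differs from $\int(|\dot c|-\langle Y,\dot c\rangle)\,dt$ by a function of the endpoints, which vanishes for closed curves. This integral is non-negative and vanishes only on integral curves of $Y$. A nowhere vanishing Lipschitz field on the plane has no closed integral curve. For the second claim, choose $Y$ tangent to the given orbit.
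\end{proof}

\subsection{An area estimate}

The next lemma, a variant of an argument of Green \cite{Gre54}, says that a beam of orbits cannot stay near a line.

\begin{lemma}\label{lem:area}
Let $x\in\tM$ and let $\gamma$ be a geodesic. For almost every $v\in S_x\tM$ and every $R$, the set $\{t>0: d(\pi\varphi_tv,\gamma)\le R\}$ has lower density zero. The same holds for negative times.
\end{lemma}

\begin{proof}
Otherwise there are constants $R,C,\eta>0$ and a set $B\subset S_x\tM$ of positive measure with the following properties. For $v\in B$, the integral \eqref{eq:green} is at most $C$, and the set
\[
G_v\coloneqq\{t\in[1,T]:d(\pi\varphi_tv,\gamma)\le R\}
\]
has measure at least $\eta T$ for all $T\ge C$. Hölder's inequality gives
\[
\eta T\le\Big(\int_{G_v}y_v\Big)^{2/3}\Big(\int_{G_v}y_v^{-2}\Big)^{1/3},
\qquad\text{so}\qquad \int_{G_v}y_v\ge C^{-1/2}(\eta T)^{3/2}.
\]
The map $(v,t)\mapsto\pi\varphi_tv$ is injective by Corollary \ref{cor:min}, and its Jacobian is $y_v(t)$. But the points within distance $R$ of $\gamma$ and $O(T)$ of $x$ cover an area $O(T)$. This is a contradiction for large $T$. Reversing time gives the magnetic system with field $-\lambda$, which proves the last claim.
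\end{proof}

\section{Left chains and closed orbits}\label{sec:chains}

\subsection{A minimizer of Taimanov's functional}

For a set $U\subset M$ of finite perimeter, let
\[
\mathcal T(U)\coloneqq\Per(U)-\int_U\lambda\,dA .
\]
Minimizers exist and form a compact set in $L^1$, on which the perimeter is continuous. We fix a minimizer $P$ \emph{of maximal perimeter}. It may be empty or all of $M$. Reversing the orientation of $M$ leaves the orbits unchanged, replaces $\lambda$ by $-\lambda$, and allows us to replace $P$ by its complement.

\begin{lemma}\label{lem:taimanov}
The set $P$ has the following properties.
\begin{enumerate}
\item[(a)] It is a compact subsurface bounded by finitely many disjoint, simple, non-contractible closed orbits, each having $P$ on its left.
\item[(b)] Every non-negative function $f$ of bounded variation on $P$ satisfies
\[
\int_{\operatorname{int}P}|Df|-\int_{\partial P}f+\int_P\lambda f\,dA\ge0 .
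\]
\item[(c)] There is $\varepsilon>0$ such that every bounded set $U\subset\tM$ of finite perimeter lying over $P$ satisfies
\[
(1-\varepsilon)\Per(U)+\int_U\lambda\,dA\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set $P$ is an almost-minimizer of perimeter, so in dimension two its boundary is a compact $\mathcal C^1$ curve \cite[Part III]{Mag12}. The first variation shows that it has geodesic curvature $\lambda$. Its components are non-contractible by Corollary \ref{cor:min}. This proves (a).

For the indicator function of a set $U\subset P$, part (b) is the inequality $\mathcal T(P\setminus U)\ge\mathcal T(P)$. The coarea formula gives the general case.

To prove (c), push the indicator function of $U$ down to $M$ and apply the coarea formula. It then suffices to treat subsets of $P$. Suppose that there are $U_n\subset P$ and $s_n\uparrow1$ with $s_n\Per(U_n)+\int_{U_n}\lambda\,dA<0$. The perimeters are bounded. Since $\Per(U_n)\le C\Area(U_n)$, the isoperimetric inequality bounds the areas from below. If $P=M$, then $\int_M\lambda\,dA\ge0$, so $\Per(U_n)\le C\Area(M\setminus U_n)$ and the areas of the complements are bounded from below as well. In either case, a subsequence converges to a set $U\subset P$ with
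\[
\Per(U)>0,\qquad \Per(U)+\int_U\lambda\,dA\le0 .
\]
Since $\Per(P\setminus U)\le\Per(P)+\Per(U)$, we get $\mathcal T(P\setminus U)\le\mathcal T(P)$. Equality must hold throughout. Thus $P\setminus U$ is a minimizer of perimeter $\Per(P)+\Per(U)$, contrary to the choice of $P$.
\end{proof}

\subsection{Straightening}

A \emph{left chain} is a simple curve in $\tM$ made of orbit segments, such that at every corner the angle on its left side is less than $\pi$. This angle is allowed to be zero.

Let $h\in\Gamma\setminus\{1\}$. A simple $h$-periodic curve divides $\tM$ into a left and a right side. Lengths and actions of $h$-periodic curves are always taken over one period, using an $h$-invariant primitive of $\lambda\,dA$.

Let $C$ be an $h$-periodic left chain with at least one corner. Let $\{b_i\}$ be a locally finite, $h$-invariant and possibly empty family of lifts of closed orbits, lying in the open left side of $C$. Suppose that each $b_i$ cuts off a half-plane disjoint from $C$. Remove these half-planes from the left side of $C$, and let $D$ be the closure of the component adjacent to $C$. We assume that $D$ lies over $P$, and that one of the following holds.
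\begin{enumerate}
\item[(R)] The removed half-planes lie on the left of the $b_i$, so that $D$ lies on their right.
\item[(L)] The $b_i$ are pairwise disjoint, and $D$ lies on their left.
\end{enumerate}

\begin{lemma}\label{lem:straighten}
There is a simple $h$-periodic curve $\sigma\subset D$, disjoint from $C$, with
\[
\A(\sigma)\le\A(C),\qquad\len(\sigma)\le\frac2\varepsilon\len(C).
\]
In case \textup{(R)} it is an orbit. In case \textup{(L)} it is an orbit away from the $b_i$, and wherever it meets one of them it is tangent to it with the opposite direction.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $a$ be the infimum of $\A$ over the simple $h$-periodic curves in $D$ oriented like $C$. Let $\sigma$ be such a curve, and let $U$ be one period of the strip between $C$ and $\sigma$. The strip is too thin to contain a half-plane, so it lies in $D$. Applying Lemma \ref{lem:taimanov}(c) to a large number of periods, we get
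\begin{align*}
\A(\sigma)-\A(C)&=\len(\sigma)-\len(C)+\int_U\lambda\,dA\\
&\ge\varepsilon\len(\sigma)-(2-\varepsilon)\len(C).
\end{align*}
Thus curves with $\A(\sigma)\le\A(C)$ satisfy the stated length bound. In particular they stay at a bounded distance from the axis of $h$. A minimizing sequence therefore has a limit $\sigma\subset D$, which satisfies the length bound and $\A(\sigma)\le a$.

Next, every closed curve of degree $k\ge1$ in the annulus $D/\langle h\rangle$ has action at least $ka$. By approximation we may take a polygon in general position, and split it into simple loops of degrees $0$ and $\pm1$. Loops of degree $0$ have non-negative action by Corollary \ref{cor:min}. So does the sum of a loop of degree $1$ and a loop of degree $-1$: follow their lifts for many periods and join the ends to get a closed curve in $\tM$. This proves the claim.

It follows that $\sigma$ minimizes $\A$ in $D$ between any two of its points. Closed loops have positive action, so $\sigma$ is simple. It is an orbit in the interior of $D$.

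\emph{Contact with the boundary.} Let $q\in\sigma\cap\partial D$. At scale $r$ around $q$, the action differs from the length by $O(r^2)$, up to a function of the endpoints. The tangent cone of $D$ at $q$ is convex. Every blow-up of $\sigma$ at $q$ is therefore a straight line contained in this cone. Hence $q$ is not a corner of $C$, and every boundary orbit through $q$ is tangent to this line.

Since $\sigma$ is simple, the right side of $C$ lies on the right of $\sigma$, and all the removed half-planes lie on its left. This determines the direction of $\sigma$ at $q$. It agrees with that of $C$, and with that of $b_i$ in case (R). It is opposite to that of $b_i$ in case (L). In particular, only one boundary orbit $b$ passes through $q$.

Suppose that the directions agree. Take points of $\sigma$ shortly before and after $q$. The short orbit joining them is nearly parallel to $b$. It cannot leave $D$, since it would then meet $b$ at two points in the same order. By Corollary \ref{cor:min} it coincides with $\sigma$. So $\sigma$ is an orbit near $q$, tangent to $b$, and it coincides with $b$ there. If $b$ were a segment of $C$, then $\sigma$ would follow it up to a corner, which is impossible.
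\end{proof}

We will use the resulting closed orbits as follows.

\begin{lemma}\label{lem:count}
Suppose that for every $N$ there are $2^N$ distinct elements of $\Gamma\setminus\{1\}$ whose axes meet a fixed compact set, and each of which translates an orbit along itself by a time $O(N)$. Then the conclusion of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
The translation lengths are $O(N)$. A closed geodesic of length $O(N)$ has $O(N)$ lifts meeting a given compact set. So these elements represent at least a constant times $2^N/N$ conjugacy classes. Two closed orbits with nearly equal periods that stay close for a full period are freely homotopic. Hence we get separated sets of exponential size, and the entropy is positive.
\end{proof}

\section{Orbits of positive speed}\label{sec:fast}

In this section we prove Theorem \ref{thm:main} when $\partial P=\emptyset$. After reversing the orientation if necessary, we may assume that $P=M$.

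\subsection{Existence}

By Kingman's theorem, the limit
\[
\ell(v)\coloneqq\lim_{t\to\pm\infty}\frac{d(\pi v,\pi\varphi_tv)}{|t|}
\]
exists almost everywhere, is the same in both directions, and is invariant under the flow and under $\Gamma$. We call $v$ \emph{fast} if $\ell(v)>0$.

We use the magnetic form of Hopf's inequality (see \cite{Pat06}, \cite[Theorem A]{AMRT25} or \cite[Theorem 1.3]{EM25}). For a system without conjugate points on any closed oriented surface,
\begin{equation}\label{eq:hopf}
\int_M\lambda^2\,dA\le-2\pi\chi(M),\qquad\text{with equality only if }\K=0 .
\end{equation}

\begin{lemma}\label{lem:fast}
If $\K$ is not identically zero, then the fast vectors have positive measure.
\end{lemma}

\begin{proof}
Put $\kappa\coloneqq-\frac1{2\pi\chi(M)}\int_M\lambda\,dA$ and write $\lambda\,dA=-\kappa K_g\,dA+d\eta$. The form $\tau\coloneqq\alpha-\kappa\psi-\pi^*\eta$ is a primitive of $\omega$ on $SM$. As in \cite{Pat06}, the Cauchy--Schwarz inequality and \eqref{eq:hopf} give
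\[
\frac1{2\pi}\int_{SM}\tau(F)\,d\mu=\Area(M)+\frac{\left(\int_M\lambda\,dA\right)^2}{2\pi\chi(M)}>0 .
\]
Given $v$, let $Y$ be as in Proposition \ref{prop:leaf}. By Stokes's theorem, the integral of $\tau$ along $\varphi_{[0,T]}(v)$ equals its integral along the lift by $Y$ of the geodesic segment with the same endpoints. Hence
\[
\Big|\int_0^T\tau(F)(\varphi_tv)\,dt\Big|\le C\,d(\pi v,\pi\varphi_Tv).
\]
Dividing by $T$ and integrating over $SM$, we get $\int\ell\,d\mu>0$.
\end{proof}

A path of bounded speed in the hyperbolic plane, whose distance from its origin is $\ell t+o(t)$ with $\ell>0$, stays within $o(t)$ of a geodesic ray \cite{Kai89}. For almost every fast $v$, the forward and backward rays have different endpoints. Otherwise $d(\pi\varphi_{-t}v,\pi\varphi_tv)$ would be $o(t)$ on an invariant set of fast vectors of positive measure, whereas its integral over this set is asymptotic to that of $2\ell t$. So there is a geodesic $\gamma_v$, depending only on the orbit, with
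\begin{equation}\label{eq:track}
d\big(\pi\varphi_tv,\gamma_v(\ell(v)t)\big)=o(|t|)\qquad\text{as }t\to\pm\infty .
\end{equation}

By Birkhoff's theorem, almost every fast $v$ has two further properties.
\begin{enumerate}
\item[(i)] In each time direction, its orbit spends a positive proportion of the time within a bounded distance of $\gamma_v$.
\item[(ii)] Let $\mathcal U$ be a neighborhood of $\gamma_v$ in the space of geodesics. The times $t>0$ for which some $f\in\Gamma$ satisfies $f^{-1}\gamma_v\in\mathcal U$ and $d(\pi\varphi_tv,f\pi v)<1$ form a set of positive density.
\end{enumerate}
We call an orbit, and its vectors, \emph{good} if it contains a vector satisfying \eqref{eq:track}, (i) and (ii).

\subsection{A cycle of left turns}

Consider pairs $(v,v')$ of good vectors with the same base point. We give them the measure $|\sin(\vartheta'-\vartheta)|\,d\vartheta\,d\vartheta'\,dA$, where $\vartheta,\vartheta'$ are their angles. It is finite modulo $\Gamma$. Locally it is the product of the transverse Liouville measures of the two orbits. It is therefore preserved when we move from one crossing of two orbits to another. We call the pair \emph{linked} if $\gamma_v$ and $\gamma_{v'}$ cross.

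\begin{lemma}\label{lem:linked}
For almost every pair, the four endpoints of $\gamma_v$ and $\gamma_{v'}$ are distinct, and the two orbits meet transversally at finitely many points. The linked pairs have positive measure.
\end{lemma}

\begin{proof}
Fix $x$. By (i) and Lemma \ref{lem:area}, the good vectors at $x$ with a given forward or backward endpoint form a null set. So the four endpoints are almost surely distinct, and the intersection of the orbits is then compact. Pairs of orbits that are tangent somewhere form a null set, since they depend on three parameters rather than four.

Now let $x$ be a point at which the good vectors have positive measure. By the theorems of Egorov and Lusin, there is a compact set $B$ of good vectors at $x$, of positive measure, on which $v\mapsto\gamma_v$ is continuous and the orbits converge uniformly to their endpoints. Let $v,v'\in B$ be distinct and close. By Corollary \ref{cor:min}, a second intersection of their orbits would lie in the future of one and in the past of the other. Uniform convergence excludes this for large times. For bounded times it is excluded by continuity and the simplicity of orbits. So the orbits cross exactly once, and the pair is linked if the four endpoints are distinct.
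\end{proof}

Write $\gamma\to\gamma'$ if some $\Gamma$-translate of $\gamma'$ crosses $\gamma$ from right to left.

\begin{lemma}\label{lem:cycle}
There are good orbits whose geodesics satisfy $\gamma_0\to\gamma_1\to\dots\to\gamma_{m-1}\to\gamma_0$.
\end{lemma}

\begin{proof}
Choose open sets of geodesics $\mathcal U,\mathcal U'$ such that every member of $\mathcal U'$ crosses every member of $\mathcal U$ from right to left. By Lemma \ref{lem:linked}, we can do so in such a way that the pairs with $\gamma_v\in\mathcal U$ and $\gamma_{v'}\in\mathcal U'$ have positive measure.

Let $E$ be the set of good vectors whose geodesic, up to translation, is the last term of a sequence $\gamma_0\to\dots\to\gamma_k$ of geodesics of good orbits with $\gamma_0\in\mathcal U'$. We allow $k=0$. Let $E'$ consist of the other good vectors. Both sets are invariant under the flow and under $\Gamma$. They are measurable because crossing is an open condition.

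Define bounded vector fields on $M$ by $W_E(x)\coloneqq\int_{E\cap S_xM}v\,d\vartheta$, and likewise for $E'$. They are divergence free by invariance. A closed $1$-form on $M$ has time average zero along almost every orbit that is not fast, and it has mean zero on $SM$. So $W_E+W_{E'}$ pairs to zero with every closed $1$-form, including $dA(W_E,\cdot)$. Hence
\[
\int_M dA(W_E,W_{E'})\,dA=0 .
\]
This is the integral, over the pairs in $E\times E'$, of the sign of the crossing. We may replace this sign by its average over all crossings of the two orbits. The average is zero for unlinked pairs. For linked pairs it has the sign of the crossing of the geodesics, which is negative by the definition of $E$. Thus almost no pair in $E\times E'$ is linked.

All good vectors with geodesic in $\mathcal U'$ belong to $E$. It follows that some vector of $E$ has its geodesic in $\mathcal U$, and this closes the cycle.
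\end{proof}

\begin{proposition}\label{prop:fast}
Theorem \ref{thm:main} holds if $\partial P=\emptyset$.
\end{proposition}

\begin{proof}
Take the cycle of Lemma \ref{lem:cycle}, with indices modulo $m$, and let $b_i$ be the orbit with geodesic $\gamma_i$. Mark on $\gamma_i$ the point where it crosses the relevant translate of $\gamma_{i-1}$.

A set of times with positive density has gaps $o(t)$. So, by (ii) and \eqref{eq:track}, for every large $L$ there is $f_i\in\Gamma$ with the following properties. The geodesic $f_i\gamma_{i+1}$ crosses $\gamma_i$ from right to left, at a distance between $L$ and $2L$ after the marked point of $\gamma_i$. The crossing is within distance $1$ of the marked point of $f_i\gamma_{i+1}$, and its angle lies in a fixed compact subset of $(0,\pi)$. For $i=0$ we choose two such elements $f_0,f_0'$, whose crossings are at least $L/2$ apart.

Each word of length $N$ in $f_0f_1\cdots f_{m-1}$ and $f_0'f_1\cdots f_{m-1}$ defines an element $h\in\Gamma$. It also defines an $h$-periodic broken geodesic, which follows $\gamma_0$, then $f_0\gamma_1$ or $f_0'\gamma_1$, and so on, turning left at each vertex. If $L$ is large, these curves are uniform quasi-geodesics whose non-adjacent sides are at least $L/2$ apart, and curves with different words diverge. So we get $2^N$ distinct elements whose axes meet a fixed compact set.

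Replace each geodesic by the corresponding translate of $b_i$. Two consecutive orbits $b,b'$ intersect, since their geodesics cross. By \eqref{eq:track}, all their intersection points lie within $o(L)$ of the vertex, as $L\to\infty$. We switch from $b$ to $b'$ at the first intersection point along $b$. By Corollary \ref{cor:min} it is the last one along $b'$. So $b'$ stays on the left of $b$ from then on, the corner is a left turn, and the two adjacent segments meet only there.

Again by \eqref{eq:track}, each segment is traversed in the positive direction, has length $O(L)$, and stays within $o(L)$ of the corresponding side. For a fixed large $L$, non-adjacent segments are therefore disjoint. We obtain an $h$-periodic left chain of length $O(N)$. Lemma \ref{lem:straighten}, with the empty family, gives an $h$-periodic orbit of length $O(N)$. Lemma \ref{lem:count} completes the proof.
\end{proof}

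\section{Bridges between closed orbits}\label{sec:bridges}

We now assume that $\partial P\ne\emptyset$. The curves of $\partial P$ cut $M$ into \emph{pieces}, none of which is a disk.

\subsection{Circuits}

A \emph{chord} of a piece is an orbit segment whose interior lies in the interior of the piece and whose endpoints lie on its boundary. It is \emph{essential} if its lifts join distinct lifts of boundary curves. We measure sets of chords by the transverse Liouville measure of their initial vectors.

\begin{lemma}\label{lem:chord}
Some piece that is not an annulus has a set of essential chords of positive measure.
\end{lemma}

\begin{proof}
Suppose not. Let $c$ be a lift of a curve of $\partial P$, and let $\gamma$ be its axis. Only finitely many lifts of curves of $\partial P$ have axis $\gamma$. An orbit leaving one of them enters a lift of a piece. If the piece is an annulus, the orbit can only exit through a lift with the same axis. Otherwise it almost surely exits through the same lift. So almost every orbit starting on $c$ meets the preimage of $\partial P$ only at a bounded distance from $\gamma$.

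By Birkhoff's theorem, almost every such orbit spends a positive proportion of the time within time $1$ of a crossing of $\partial P$. This contradicts Lemma \ref{lem:area} at some point of $c$.
\end{proof}

Let $Q$ be such a piece. After reversing the orientation if necessary, we may assume that $Q\subset P$. Let $\Omega\subset\tM$ be a component of its preimage. The \emph{boundary lines} of $\Omega$ are orbits having $\Omega$ on their left. Since $Q$ is not an annulus, the axes of distinct boundary lines have no common endpoint.

A \emph{bridge} is a finite left chain in $\Omega$ that joins two distinct boundary lines and meets $\partial\Omega$ only at its endpoints. We identify bridges with their projections to $Q$. A \emph{circuit} is a cyclic sequence of bridges, each starting on the component of $\partial Q$ on which the previous one ends.

Circuits exist. Indeed, through each component of $\partial Q$, the measures of the incoming and outgoing vectors are equal. By Poincaré recurrence, almost every incoming vector starts a chord and almost every outgoing vector ends one. Inessential chords start and end on the same component. So a component that receives a positive measure of essential chords also emits one, and there are only finitely many components.

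Fix a circuit. Run through its bridges periodically, joining each to the next by a forward arc of $\partial Q$ that makes a prescribed number of additional full turns. We call the lift of such a curve to $\Omega$ a \emph{realization}, and the prescribed numbers its \emph{windings}. All its corners are left turns, because $\Omega$ lies on the left of its boundary lines.

\begin{lemma}\label{lem:realization}
For each circuit there is an integer $K$ with the following properties. The realizations with all windings at least $K$ are left chains, and are quasi-geodesics with uniform constants. If two of them run along the same boundary line and leave it at least $K$ turns apart, then the two branches that leave it are disjoint and have different endpoints. The same holds backward in time.
\end{lemma}

\begin{proof}
There are finitely many bridges, and each joins two lines whose axes have no common endpoint. So a bridge with the two adjacent boundary rays is a simple quasi-geodesic with uniform constants. By the local-to-global principle in the hyperbolic plane, concatenations along sufficiently long boundary arcs are uniform quasi-geodesics. A self-intersection would then occur within a bounded range of parameters, where the curve is simple. For the second claim, apply the same argument to the curve formed by the first branch reversed, the arc between the two exits, and the second branch.
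\end{proof}

\subsection{A calibration}

When we straighten a realization, the result may run into another boundary line. To prevent this, we choose the circuit to be nearly optimal for a suitable cost. The construction is the usual duality between minimal chains and calibrations (compare \cite{Fed74}). For a function $f$ of bounded variation on $P$, we write $\partial f$ for the boundary of the $2$-current it defines.

\begin{lemma}\label{lem:cost}
There is a non-negative function $\cost$ on the rectifiable curves in $P$, additive under concatenation, that vanishes on forward arcs of $\partial P$ and has the following property. If $c-c'=\partial f$ with $f\ge0$, then
\begin{equation}\label{eq:cost}
\cost(c')-\cost(c)\le\len(c')-\len(c)+\int_P\lambda f\,dA .
\end{equation}
\end{lemma}

The right-hand side of \eqref{eq:cost} is the change in action. Thus moving a curve to its left decreases the cost at least as much as the action.

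\begin{proof}
Let $\mathbf M$ denote mass. On the space of $1$-currents of finite mass supported in $P$, define
\[
p(c)\coloneqq\inf_{f,e}\Big\{\mathbf M(c-\partial f+e)+\int_P\lambda f\,dA-\mathbf M(e)\Big\}.
\]
Here $f\ge0$ has bounded variation, and $e$ is the oriented curve $\partial P$ multiplied by a non-negative integrable function. We have
\[
\mathbf M(e-\partial f)\ge\int_{\operatorname{int}P}|Df|+\mathbf M(e)-\int_{\partial P}f,
\]
so $p(0)=0$ by Lemma \ref{lem:taimanov}(b). Hence $p$ is finite and sublinear. By the Hahn--Banach theorem, there is a linear functional $\Theta\le p$. It satisfies
\[
\Theta\le\mathbf M,\qquad\Theta(\partial f)\le\int_P\lambda f\,dA,\qquad\Theta(e)\ge\mathbf M(e).
\]
Set $\cost(c)\coloneqq\len(c)-\Theta(c)$.
\end{proof}

The cost of a circuit is the sum of the costs of its bridges.

\begin{lemma}\label{lem:optimal}
There is a circuit such that every periodic realization $C$ that runs through it once per period, with all windings at least $K$, has the following property. There is a lift of a closed orbit with the same period as $C$, lying in the interior of $\Omega$ and in the open left side of $C$.
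\end{lemma}

\begin{proof}
We first note that there is $r>0$ with the following property. If an essential chord arrives tangentially to a boundary line, with the opposite direction, then it can be replaced by a bridge between the same lines whose cost is smaller by at least $r$.

Indeed, let $q$ be the endpoint of the chord. Essential chords have length bounded from below, so for a small uniform $r$ we may take the point $q'$ of the chord at distance $r$ before $q$. It lies within $O(r^2)$ of the boundary line. Turn left by $\pi/2$ at $q'$ and follow the resulting orbit until it hits the line, at a point $q''$ lying $r+O(r^2)$ ahead of $q$. This short segment is transverse to a field of Proposition \ref{prop:leaf} tangent to the chord. By the Poincaré--Bendixson theorem it meets the chord only at $q'$, so we obtain a bridge. The segment lies on the left of the path $q'\to q\to q''$, and its action is smaller by $2r-O(r^2)\ge r$. The arc from $q$ to $q''$ has zero cost, so the claim follows from \eqref{eq:cost}.

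Now choose a circuit whose cost exceeds the infimum over all circuits by less than $r$, and let $C$ be as in the statement. Apply case (L) of Lemma \ref{lem:straighten} to the boundary lines of $\Omega$ that lie in the open left side of $C$. We get a curve $\sigma$. By \eqref{eq:cost}, its cost over one period is at most that of $C$, which is the cost of the circuit.

Suppose that $\sigma$ meets a boundary line. The period of $C$ preserves no boundary line, so $\sigma$ meets each one in a compact set. Between its first and last contact with a given line, it meets no other: it is simple, and the regions that it encloses with the given line are bounded. Discard these arcs. What remains is a finite number of essential chords per period, and they form a circuit of cost at most $\cost(\sigma)$. By Lemma \ref{lem:straighten}, each chord arrives tangentially with the opposite direction. Modifying one of them as above gives a circuit whose cost is below the infimum, which is absurd.

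So $\sigma$ lies in the interior of $\Omega$, and it is an orbit.
\end{proof}

\subsection{Barriers on both sides}

Translates of one such closed orbit now supply the barriers that were missing on the left.

\begin{proposition}\label{prop:bridges}
Theorem \ref{thm:main} holds if $\partial P\neq\emptyset$.
\end{proposition}

\begin{proof}
Take the circuit of Lemma \ref{lem:optimal}, and single out one of its junctions. Let $C_0$ be the periodic realization with winding $4K$ at this junction and $K$ at the others. Let $B$ be the orbit on its left given by that lemma.

Let $w\in\{5K,6K\}^N$, extended periodically. Let $C_w$ be the realization with winding $w_j$ at the $j$-th passage through the special junction and $K$ elsewhere, starting from a fixed lift of the first bridge. It is periodic under an element $h_w$ and has length $O(N)$. By Lemma \ref{lem:realization}, the $2^N$ elements $h_w$ are distinct, and their axes meet a fixed compact set.

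Let $C^j$ be the translate of $C_0$ that agrees with $C_w$ between the special junctions $j-1$ and $j$, and let $B^j$ be the corresponding translate of $B$. At both ends, $C^j$ branches off to the left of $C_w$, at least $K$ turns away from the corners of $C_w$. By Lemma \ref{lem:realization}, it stays in the closed left side of $C_w$. Hence $B^j$ lies in the open left side of $C_w$.

Let $I$ and $I_j$ be the open arcs of the circle at infinity on the left of $C_w$ and $C^j$, so that $I_j\subset I$. At the special junction $j$, the chain $C^j$ follows the first $4K$ turns of $C_w$, and $C^{j+1}$ follows the last $4K$. So $C^j$ branches off to the left of $C^{j+1}$, at least $K$ turns away from its corners. By Lemma \ref{lem:realization}, the forward endpoint of $C^j$ lies in $I_{j+1}$. The union of the $I_j$ is therefore an $h_w$-invariant subarc of $I$, and so it is all of $I$.

Consider a boundary line of $\Omega$ in the open left side of $C_w$. The open arc that it cuts off at infinity lies in $I$, and contains no endpoint of any $C^j$, since $C^j\subset\Omega$. Hence this arc lies in some $I_j$. The line is disjoint from $B^j$, which has the same endpoints as $C^j$, so it lies on the left of $B^j$.

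Thus, if we remove the left sides of all the $B^j$ from the left side of $C_w$, the resulting region $D$ is contained in $\Omega$. Case (R) of Lemma \ref{lem:straighten} gives an $h_w$-periodic orbit of length $O(N)$, and Lemma \ref{lem:count} completes the proof.
\end{proof}

\section{Rigidity}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\K$ is not identically zero, \eqref{eq:hopf} gives $\chi(M)<0$. The result follows from Propositions \ref{prop:fast} and \ref{prop:bridges}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FM}]
The implication (a)$\Rightarrow$(b) is \cite[Lemma 2.13]{EM25}, and (b)$\Rightarrow$(c) is Theorem \ref{thm:main}. If $\K=0$, then \eqref{eq:jacobi} gives $u^s=u^u=0$, which is (a). In genus at least two, a system with $\K=0$ is a horocycle flow, which is minimal \cite{Hed36}. Every other system without conjugate points has closed orbits by Theorem \ref{thm:main}.
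\end{proof}

For Theorem \ref{thm:minimal} we need one more known result. Let $(M,g,\lambda)$ be any magnetic system on a surface of genus at least two. Then, for almost every $s>0$, the system $(M,g,s\lambda)$ has a closed orbit of Morse index at most one. Above Mañé's critical value one can take a minimizer in a non-trivial free homotopy class \cite{Mer10}. Below it, this is the index estimate for minimax orbits in \cite{Ass24}.

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
A uniquely ergodic magnetic flow is minimal, because the Liouville measure has full support. A flow that is orbit equivalent to a horocycle flow is minimal by \cite{Hed36}. So assume that the flow is minimal.

The vectors whose complete orbit has no conjugate points form a closed invariant set. If this set is all of $SM$, the result follows from Corollary \ref{cor:FM}.

Otherwise it is empty. By compactness, there is then $T>0$ such that on every orbit segment of length $T$, the index form $\int(\dot y^2-\K y^2)\,dt$ is negative on some function vanishing at the ends. The same holds for the fields $s\lambda$ with $s$ close to $1$. For these fields, every closed orbit of length at least $2T$ has Morse index at least two. So there are $s_n\to1$ and closed orbits of $(M,g,s_n\lambda)$ of length less than $2T$. Their lengths are bounded away from zero, since their geodesic curvature is bounded. A subsequence converges to a closed orbit of $(M,g,\lambda)$, which contradicts minimality.
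\end{proof}

\end{document}
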